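\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\sFDR}{\mathrm{sFDR}}
\newcommand{\sFDP}{\mathrm{sFDP}}
\newcommand{\Sim}{\mathrm{Simes}}
\newcommand{\TB}{TreeBH$^{+}$}

\begin{document}

\begin{center}
{\bf\large Testing hypotheses on a tree without shrinking the bounds:\\ exact worst-case selective error rates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The TreeBH procedure controls a selective false discovery rate (sFDR) at each level of a tree of hypotheses. To do so, it multiplies the testing bound of each family by all the proportions of rejections above that family. We determine when this shrinkage is needed, in the standard setting where parents receive Simes $p$-values. Under independence it can be dropped: running the Benjamini--Hochberg procedure with a fixed bound $\alpha_k$ in every selected family at level $k$ gives sFDR at most $1-\prod_{k\le\ell}(1-\alpha_k)$ at level $\ell$. More generally, we find the exact worst-case sFDR of every consonant rule that sets the bounds from the proportions of rejections. This yields a procedure that, for nondecreasing targets, makes all the discoveries of TreeBH, has the same guarantees, and cannot be enlarged among such rules. For strictly increasing targets its bounds stay away from zero, however sparse the signal. Under positive dependence of the finest-level $p$-values we also find the exact worst case. There TreeBH is valid at all levels for arbitrary targets, where equal targets were previously required, and it is the largest valid rule.
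\end{abstract}

\section*{Introduction}

Large studies often report their findings at several resolutions: first a genetic variant, then the genes that it regulates, then the tissues where it does so. The hypotheses form a tree, and a family of fine hypotheses is examined only when its parent has been rejected. Since the same data select the family and test its members, error control has to account for selection.

Bogomolov, Peterson, Benjamini and Sabatti \cite{BPBS}, extending the two-level method of \cite{BB14}, introduced a selective false discovery rate $\sFDR^\ell$ for each level $\ell$, and the TreeBH procedure for keeping it below a target $q^{(\ell)}$. TreeBH applies the Benjamini--Hochberg (BH) procedure \cite{BH95} to a selected family with the bound $q^{(\ell)}x_1\cdots x_{\ell-1}$, where $x_1,\dots,x_{\ell-1}$ are the proportions of rejections in the families above it. Theorems 1 and 2 of \cite{BPBS} prove control under positive dependence or independence conditions on the $p$-values throughout the tree. In the setting that those authors emphasize, each parent receives the Simes combination \cite{Simes} of its children. For it, their Theorem 3 shows that positive dependence of the leaves gives control at the last level, and at all levels if the targets are equal.

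When signals are sparse the product $x_1\cdots x_{\ell-1}$ is tiny, and it shrinks further with every level. We show that under independence this price need not be paid. Our procedure, \TB, always rejects what TreeBH rejects, and it tests every selected family at level $\ell$ with a bound of at least $q^{(\ell)}-q^{(\ell-1)}$. Under positive dependence we remove the requirement of equal targets, and we show that no bound depending only on the proportions can exceed that of TreeBH. Both conclusions come from exact formulas for the worst-case error rate.

Two earlier approaches avoid shrinkage. Yekutieli \cite{Y08} uses the same BH bound in all selected families, but he controls different error rates and assumes that parents are independent of their children, which excludes combination $p$-values. Heller et al.\ \cite{HCKS} treat two levels under independence by replacing the $p$-values with ones that are conditional on selection. That method is developed for Gaussian statistics with known covariance in \cite{HMC}, where an extension to trees is also suggested. Conditional $p$-values can lose discoveries that TreeBH makes, whereas we keep the original $p$-values. Under positive dependence, one layer of Simes $p$-values is handled by the group-level superuniformity lemma of Ramdas et al.\ \cite{RBWJ}. Bogomolov \cite{B23} extended that lemma and noted that such lemmas may be useful for TreeBH. Our upper bound under positive dependence iterates their argument. The main new ingredient is Lemma~\ref{key}, an inequality for BH after selection by the Simes test, in a form that can be propagated up a tree.

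Sections \ref{tree} and \ref{rate} fix the setting and the error rate. Section \ref{strategy} presents the procedure and the theorems, and Section \ref{examples} illustrates the gain. Proofs are in the Supplementary Material.

\section{The tree and its $p$-values}\label{tree}

Consider a finite tree with root $0$ at level $0$ and all leaves at level $L$. Each node $v$ carries a hypothesis, and $v$ is called \emph{null} if this hypothesis is true. All descendants of a null node are null. The children of a node form a \emph{family}. The leaves have $p$-values $P_v\in[0,1]$, and every other node receives the combination
\[
\Sim(p_1,\dots,p_n)=\min_{1\le j\le n} np_{(j)}/j
\]
of the $p$-values of its children. A null $p$-value is \emph{valid} if $\PP(P_v\le c)\le c$ for all $c\ge0$.

BH with bound $b>0$, applied to $p=(p_1,\dots,p_n)$, rejects the set $S_b(p)=\{j:p_j\le br_b(p)/n\}$. Here $r_b(p)$ is the largest $r\in\{0,\dots,n\}$ such that at least $r$ of the $p$-values are at most $br/n$. We have $|S_b(p)|=r_b(p)$, and $S_b(p)\ne\emptyset$ if and only if $\Sim(p)\le b$.

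Following \cite{BY01}, a vector $P$ is \emph{PRDS} on a set of coordinates if $\PP(P\in E\mid P_j=c)$ is nondecreasing in $c$ for each such coordinate $j$ and each increasing set $E$. We use two kinds of assumption.
\begin{description}
\item[(PD)] The null leaf $p$-values are valid, and the vector of leaf $p$-values is PRDS on the null leaves.
\item[(I$_\ell$)] The null $p$-values at level $\ell$ are valid, mutually independent, and jointly independent of the non-null $p$-values at level $\ell$.
\end{description}
Assumption (I$_\ell$) places no restriction on the joint law of the non-null $p$-values. It implies (I$_k$) for $k<\ell$, since null nodes at level $k$ have disjoint sets of null descendants, and the Simes combination of independent valid $p$-values is valid. If (PD) holds and the subtrees rooted at level $D$ are independent, then (I$_D$) holds, with validity supplied by Lemma~\ref{su}.

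\section{Error rate}\label{rate}

Testing starts at the root, which counts as rejected. A family is tested when its parent is rejected. For a rejected node $v$ at level $\ell$, the path to $v$ meets one family at each level $k=1,\dots,\ell$. Let $n_k$ be the size of that family, $r_k$ its number of rejections, and $x_k=r_k/n_k$. Give $v$ the weight $w_v=1/(r_1\cdots r_\ell)$. The error rate of \cite{BPBS} is
\[
\sFDR^\ell=\E(\sFDP^\ell),\qquad
\sFDP^\ell=\sum_{v\text{ null and rejected, at level }\ell}w_v .
\]
Equivalently, give each rejected node at level $\ell$ the error $1$ if it is null and $0$ otherwise. Give each rejected node above level $\ell$ the average error of its rejected children, or $0$ if there are none. Then $\sFDP^\ell$ is the error of the root. The weights at any level sum to at most $1$. They sum to exactly $1$ if every rejected node above that level has a rejected child.

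\section{Testing strategy}\label{strategy}

\subsection{The \TB\ procedure}

\begin{definition}
A \emph{rule} is a sequence of continuous, coordinatewise nondecreasing functions $a_\ell:(0,1]^{\ell-1}\to(0,1)$, $\ell=1,\dots,L$; in particular $a_1$ is a constant. It tests each selected family at level $\ell$ by BH with bound $a_\ell(x_1,\dots,x_{\ell-1})$. Its \emph{thresholds} are
\[
t_0=0,\qquad t_\ell(x_1,\dots,x_\ell)=a_\ell(x_1,\dots,x_{\ell-1})\,x_\ell .
\]
The rule is \emph{consonant up to level $\ell$} if $a_k\ge t_{k-1}$ for all $k\le\ell$.
\end{definition}

A rejected node at level $k$ has $p$-value at most $t_k$. Consonance therefore ensures that each rejected node at levels $1,\dots,\ell-1$ has a rejected child. TreeBH is the rule $a_\ell=q^{(\ell)}x_1\cdots x_{\ell-1}$.

\TB\ takes as input the depth $D\in\{0,\dots,L\}$ down to which independence is assumed, and targets $q^{(1)},\dots,q^{(L)}\in(0,1)$ with $q^{(1)}\le\dots\le q^{(D)}$. Put $q^{(0)}=0$.
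{\em
\begin{description}
\item[Step \boldmath$\ell\le D$.] Test each selected family at level $\ell$ by BH with the bound
\begin{equation}\label{plus}
a_\ell=\alpha_\ell+(1-\alpha_\ell)\,t_{\ell-1},\qquad
\alpha_\ell=\frac{q^{(\ell)}-q^{(\ell-1)}}{1-q^{(\ell-1)}},
\end{equation}
where $t_{\ell-1}$ is the threshold at which its parent was rejected.
\item[Step \boldmath$\ell>D$.] Test each selected family at level $\ell$ by BH with the bound $q^{(\ell)}x_1\cdots x_{\ell-1}$.
\end{description}}

\subsection{Error rate control}

\begin{thm}\label{main}
Assume (I$_D$) if $D\ge1$, and (PD) if $D<L$. Then \TB\ satisfies $\sFDR^\ell\le q^{(\ell)}$ for every $\ell\in\{1,\dots,L\}$. On every data set, it rejects all the hypotheses that TreeBH rejects with the same targets.
\end{thm}

For $D=0$ the procedure is TreeBH, and the theorem extends item 2 of Theorem 3 in \cite{BPBS} from equal targets to arbitrary ones. For $D=L$ no bound falls below $q^{(\ell)}-q^{(\ell-1)}$. Theorem~\ref{main} follows from the next two results, which apply to all rules. In them, a supremum of $\sFDR^\ell$ is taken over all trees, all configurations of nulls, and all distributions satisfying the stated assumption.

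\begin{thm}\label{ind}
For a rule, define
\[
\lambda_k=\min\Bigl\{1,\frac{1-a_k}{1-t_{k-1}}\Bigr\},
\]
a function of $x_1,\dots,x_{k-1}$. Under (I$_\ell$),
\[
\sFDR^\ell\le 1-\inf_{x\in(0,1]^{\ell-1}}\prod_{k=1}^{\ell}\lambda_k .
\]
If the rule is consonant up to level $\ell$, the right side equals the supremum of $\sFDR^\ell$ under (I$_\ell$), and it is approached with independent leaves.
\end{thm}

\begin{thm}\label{pd}
For a rule, define
\[
\rho_\ell=\sup_{x\in(0,1]^{\ell-1}}\frac{a_\ell(x)}{x_1\cdots x_{\ell-1}} .
\]
The supremum of $\sFDR^\ell$ under (PD) equals $\min\{1,\rho_\ell\}$.
\end{thm}

To see why independence helps, consider a single family of independent $p$-values that is selected when its Simes $p$-value is at most $t$, and is then tested with bound $\alpha+(1-\alpha)t$. Lemma~\ref{key} implies that its false discovery proportion satisfies
\[
\E\bigl[\mathrm{FDP}\cdot\I\{\text{selected}\}\bigr]\le\alpha\,\PP(\text{selected})+(1-\alpha)\,t .
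\]
The excess due to selection is thus at most $(1-\alpha)t$. The preceding level has already budgeted $t$ for the possibility that the whole family is null, and the excess can be charged to that budget.

\begin{cor}\label{plain}
If every selected family at level $k$ is tested by BH with a fixed bound $\alpha_k\in(0,1)$, then under (I$_\ell$)
\[
\sFDR^\ell\le1-\prod_{k=1}^\ell(1-\alpha_k).
\]
This is sharp when $\alpha_1\le\dots\le\alpha_\ell$. In particular, under (I$_L$), using the bound $q/L$ in every selected family controls all the selective error rates at $q$.
\end{cor}

\begin{cor}\label{opt}
Call a rule valid under an assumption if it guarantees $\sFDR^\ell\le q^{(\ell)}$ for all $\ell$, on all trees, under that assumption.
\begin{enumerate}
\item For nondecreasing targets, the only rule that is valid under (I$_L$) and everywhere at least as large as \TB\ with $D=L$ is that rule itself.
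\item For arbitrary targets, a rule is valid under (PD) if and only if it nowhere exceeds TreeBH.
\end{enumerate}
\end{cor}

With equal targets \TB\ coincides with TreeBH, and item 1 shows that this is unavoidable. Any increase of the target from one level to the next removes the shrinkage at that level.

Finally, suppose that only the subtrees rooted at level $D<L$ are independent. The case $D=L-1$, with independent leaf families that are each PRDS, is the example given for Theorem 2 in \cite{BPBS}. Here the shrinkage from the upper levels can still be avoided if we use more than the proportions. For a node $u$ at level $D$, let $\kappa(u)\in\{0,\dots,D-1\}$ be the deepest level at which an ancestor of $u$ is rejected when $P_u$ is replaced by $1$ and the $p$-values of its ancestors are recomputed. The idea that a selection made without $u$ requires no correction for $u$ comes from \cite{HCKS}.

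\begin{thm}\label{block}
Let $1\le D<L$. Assume (PD), and that the vectors of leaf $p$-values below the different nodes at level $D$ are independent. Test levels $1,\dots,D$ by any rule. Fix $\beta_0>0$ and $\beta_1,\dots,\beta_{D-1}\ge0$ with sum $q<1$. For each rejected node $u$ at level $D$, put
\[
\theta_u=\sum_{k=0}^{\kappa(u)}\beta_k\,x_{k+1}\cdots x_D ,
\]
and run TreeBH on the subtree rooted at $u$ with all targets equal to $\theta_u$. Then $\sFDR^\ell\le q$ for all $\ell>D$.
\end{thm}

The choice $\beta_0=q$ gives the bounds of TreeBH. Other choices give up a constant factor in exchange for $\theta_u\ge\beta_{D-1}x_D$ whenever the parent of $u$ would have been rejected without $u$.

\section{Examples}\label{examples}

\subsection{Example: the size of the bounds}

Take $L=D=3$, targets $(0.03,0.04,0.05)$, and a path with $x_1=0.006$ and $x_2=0.04$. These proportions resemble the sparsity in the multi-trait simulation of \cite{BPBS}. The bounds along this path are as follows.
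\begin{center}
\begin{tabular}{l|ccc}
 & Level 1 & Level 2 & Level 3\\ \hline
TreeBH & 0.03 & 0.00024 & 0.000012\\
\TB & 0.03 & 0.0105 & 0.0108
\end{tabular}
\end{center}
The guarantees are the same, and the last bound is about $900$ times larger.

\subsection{Example: the difference in power}

Take $L=D=2$ and $m$ families of $n$ independent $p$-values, with $n$ fixed and $m\to\infty$. Only the first family is non-null, and the null $p$-values are uniform. In the first family one $p$-value is $0$. The others come from one-sided $z$-tests with mean $\mu_m\to\infty$, where $\mu_m=o(\sqrt{\log m})$. Each of them satisfies $P\to0$ and $mP\to\infty$ in probability.

Making $r$ rejections at level 1 requires at least $r-1$ of the $m-1$ uniform Simes $p$-values to fall below $q^{(1)}r/m$. By Chernoff's bound, the probability of this decays exponentially in $r$, uniformly in $m$. So TreeBH, with any fixed targets, tests the first family with a bound that is $O_{\PP}(1/m)$. With probability tending to one it finds just one of the $n$ signals, while \TB\ with $q^{(2)}>q^{(1)}$ finds all $n$.

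\section*{Conclusions}

The shrinkage in TreeBH is exactly what a rule needs to withstand arbitrary positive dependence. Under independence, selection by Simes $p$-values costs much less, and Theorem~\ref{ind} gives the cost exactly for consonant rules. For other rules it gives an upper bound only. Our optimality statements concern rules as defined above. They do not exclude improvements of other kinds, such as estimating the proportion of nulls or replacing BH by its closure \cite{G26}. The proof of Theorem~\ref{ind} relies on the Simes combination, and we make no corresponding claim for other combinations.

\section*{Supplementary Material}

We use three elementary properties of BH. The first is the usual leave-one-out identity; see, for example, \cite{FZ}. Let $r_b^j\ge1$ be the value of $r_b$ when $p_j$ is replaced by $0$. Let $p^{(j)}$ be the vector $p$ with $p_j$ replaced by $1$.
\begin{description}
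\item[(B1)] $j\in S_b(p)$ if and only if $p_j\le br_b^j/n$, and in that case $r_b(p)=r_b^j$.
\item[(B2)] Let $b<1$. If $j\notin S_b(p)$, then $S_b(p^{(j)})=S_b(p)$. If $j\in S_b(p)$, then $S_b(p^{(j)})\subseteq S_b(p)\setminus\{j\}$.
\item[(B3)] $S_b(p)$ can only grow when $b$ increases or $p$ decreases.
\end{description}
The Simes combination is nondecreasing, so (B3) and induction on the level give a fourth property.
\begin{description}
\item[(M)] If the leaf $p$-values decrease, or the rule is replaced by a larger one, every rejected node stays rejected and the proportions along its path do not decrease.
\end{description}

The proofs rest on two lemmas, which are proved at the end. For a distribution function $F$ on $[0,1]$ and $0<c<1$, write
\[
G(c)=\frac{(F(c)-c)_+}{1-c},
\]
with the same subscript on $G$ as on $F$. Note that $0\le G\le F$, and that $G=0$ for a valid $p$-value.

\begin{lem}\label{key}
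Let $0<a<1$. Let the vectors $(P_j,U_j(1),\dots,U_j(n))$, $j=1,\dots,n$, be independent, where $P_j\in[0,1]$ has distribution function $F_j$ and each $U_j(r)$ is nonnegative and bounded. Suppose that, for all $j$ and $r$,
\begin{equation}\label{hyp}
\E\bigl[U_j(r)\,\I\{P_j\le c\}\bigr]\ge(1-ar/n)\,G_j(c)\qquad\text{for }0<c\le ar/n .
\end{equation}
Put $\bar U=r_a^{-1}\sum_{j\in S_a}U_j(r_a)$, with $\bar U=0$ if $r_a=0$. Let $F$ be the distribution function of $\Sim(P)$. Then
\[
\E\bigl[\bar U\,\I\{\Sim(P)\le t\}\bigr]\ge(1-a)\,G(t)\qquad\text{for }0<t\le a .
\]
\end{lem}

The inequality for a single family in Section \ref{strategy} is the case $U_j(r)=\I\{j\text{ is non-null}\}$.

\begin{lem}\label{su}
Assume (PD). Let $v$ be a null node, and let $\Theta\ge0$ be a nonincreasing function of the leaf $p$-values that takes finitely many values. Then
\[
\E\Bigl[\frac{\I\{P_v\le\Theta\}}{\Theta}\Bigr]\le1,
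\]
where the ratio is read as $0$ when $\Theta=0$. In particular, $P_v$ is valid.
\end{lem}

\subsection*{Proof of Theorem \ref{ind}}

\paragraph{Upper bound.}
Condition on the non-null $p$-values at level $\ell$. All the $p$-values at level $\ell$ are then independent, and the null ones remain valid. We work under this conditional law and write $F_v$ for the distribution function of $P_v$.

For a node $v$ at level $k\le\ell$ and a \emph{fixed} $x\in(0,1]^k$, define $T_v(x)\in[0,1]$ recursively. If $k=\ell$, put $T_v(x)=\I\{v\text{ is non-null}\}$. If $k<\ell$, apply BH with bound $a_{k+1}(x)$ to the $n$ children of $v$, obtaining a set $S$ of size $r$, and put
\[
T_v(x)=\frac1r\sum_{u\in S}T_u(x,r/n)\quad\text{if }r\ge1,\qquad T_v(x)=1\quad\text{if }r=0 .
\]
By the recursive description of the error rate, $\sFDP^\ell=1-T_0$. Both $P_v$ and $T_v(x)$ depend only on the level-$\ell$ $p$-values in the subtree of $v$.

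Define $\Lambda_\ell=1$ and $\Lambda_k(x)=\lambda_{k+1}(x)\inf_{z\in(0,1]}\Lambda_{k+1}(x,z)$. Then $\Lambda_0=\inf_x\prod_{k\le\ell}\lambda_k$. These functions are at most $1$, and they are bounded away from zero because $\lambda_k\ge1-a_k(1,\dots,1)$. We claim that for every node $v$ at a level $k\in\{1,\dots,\ell\}$ and every $x$,
\begin{equation}\label{claim}
\E\bigl[T_v(x)\,\I\{P_v\le c\}\bigr]\ge\Lambda_k(x)\,(1-t_k(x))\,G_v(c)\qquad\text{for }0<c\le t_k(x).
\end{equation}
For $k=\ell$ this holds because $G_v=0$ if $v$ is null, while the left side is $F_v(c)\ge G_v(c)$ if $v$ is non-null.

Suppose that \eqref{claim} holds at level $k+1$, and let $v$ be at level $k\ge0$. Write $a=a_{k+1}(x)$ and $\Lambda'=\inf_z\Lambda_{k+1}(x,z)$. Since $t_{k+1}(x,r/n)=ar/n$, the variables $U_u(r)=T_u(x,r/n)/\Lambda'$, indexed by the children $u$ of $v$, satisfy \eqref{hyp}. The children have independent subtrees, so Lemma~\ref{key} gives
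\begin{equation}\label{low}
\E\bigl[T_v(x)\,\I\{P_v\le c\}\bigr]\ge\Lambda'(1-a)\,G_v(c)\qquad\text{for }0<c\le a .
\end{equation}
On $\{P_v>a\}$ we have $T_v(x)=1$. Combining this with \eqref{low} at $c=a$, we obtain, for $a\le c\le1$,
\begin{equation}\label{high}
\E\bigl[T_v(x)\,\I\{P_v\le c\}\bigr]\ge\Lambda'(F_v(a)-a)+F_v(c)-F_v(a)\ge\Lambda'(F_v(c)-a).
\end{equation}

Now let $k\ge1$ and $0<c\le t_k(x)$. If $c\le a$, then \eqref{claim} follows from \eqref{low} and $1-a\ge\lambda_{k+1}(x)(1-t_k(x))$. If $c>a$, then \eqref{high} and $T_v\ge0$ bound the left side of \eqref{claim} below by
\[
\Lambda'(F_v(c)-c)_+=\Lambda'(1-c)\,G_v(c)\ge\Lambda_k(x)(1-t_k(x))\,G_v(c).
\]
This proves the claim. At the root, \eqref{high} with $c=1$ gives $\E T_0\ge\Lambda'(1-a_1)=\Lambda_0$. Averaging over the non-null $p$-values yields $\sFDR^\ell\le1-\Lambda_0$.

\paragraph{Lower bound.}
We use a tree version of the familiar Dirac--uniform configuration. It suffices to build a tree of depth $\ell$, since its leaves can be extended to depth $L$ by single children with the same $p$-value and the same truth status.

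Fix $x\in(0,1]^\ell$, and let $a_k$ and $t_k$ denote the values at $x$. Put
\[
y_k=x_k\,\frac{1-a_k}{1-t_k}\in(0,1],\qquad\text{so that}\qquad x_k=\frac{y_k}{1-(1-y_k)a_k}.
\]
Take the complete $n$-ary tree with a non-null root, in which each non-null node at level $k-1$ has $\lceil ny_k\rceil$ non-null children. Give the non-null leaves the $p$-value $0$, and the null leaves independent uniform $p$-values. Every non-null node then has $p$-value $0$ and is rejected. The null $p$-values within each family are independent and uniform, because the Simes combination of independent uniform variables is uniform \cite{Simes}.

There are only polynomially many families. Hence the Dvoretzky--Kiefer--Wolfowitz inequality and a union bound give an event, of probability tending to one, on which the following holds. In every family at level $k$ with a non-null parent, the empirical distribution function $\hat F$ of the $p$-values satisfies
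\[
\sup_{0\le z\le1}\bigl|\hat F(z)-y_k-(1-y_k)z\bigr|\le n^{-1/4}.
\]
If such a family is tested with bound $\hat a$, its proportion of rejections $\hat x$ satisfies $\hat x=\hat F(\hat a\hat x)$. Therefore
\[
\Bigl|\hat x-\frac{y_k}{1-(1-y_k)\hat a}\Bigr|\le\frac{n^{-1/4}}{1-\hat a}.
\]
By induction on $k$ and continuity of the rule, $\hat a\to a_k$ and $\hat x\to x_k$ on this event, uniformly over these families. So the total weight of the non-null nodes at level $\ell$ tends in probability to $\prod_{k\le\ell}y_k/x_k$. By consonance, the total weight of all rejected nodes at level $\ell$ is $1$. Hence
\[
\sFDR^\ell\longrightarrow1-\prod_{k=1}^\ell\frac{1-a_k}{1-t_k}=1-\frac1{1-t_\ell}\prod_{k=1}^\ell\lambda_k .
\]
Letting $x_\ell\downarrow0$ sends $t_\ell$ to $0$ and leaves the $\lambda_k$ unchanged. Taking the supremum over $x_1,\dots,x_{\ell-1}$ completes the proof. \qed

\subsection*{Proof of Theorem \ref{pd}}

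\paragraph{Upper bound.}
We may assume $\rho_\ell<1$. For a null node $v$ at level $\ell$, put $\Theta_v=\rho_\ell x_1\cdots x_\ell$ if $v$ is rejected, and $\Theta_v=0$ otherwise. By (M), $\Theta_v$ is nonincreasing in the leaf $p$-values. If $v$ is rejected, then $P_v\le t_\ell\le\Theta_v$ and $w_v=\rho_\ell/(n_1\cdots n_\ell\,\Theta_v)$. Lemma~\ref{su} gives
\[
\sFDR^\ell\le\rho_\ell\sum_{v\text{ null, at level }\ell}\frac1{n_1\cdots n_\ell}\le\rho_\ell ,
\]
since the numbers $1/(n_1\cdots n_\ell)$ sum to $1$ over all nodes at level $\ell$.

\paragraph{Lower bound.}
Fix $x\in(0,1]^{\ell-1}$ and $0<b<a_\ell(x)$. Put $\eta=\min\{1,b/(x_1\cdots x_{\ell-1})\}$. Take the complete $n$-ary tree of depth $\ell$. All internal nodes are non-null, and each leaf family has exactly one non-null member.

Mark each node at level $k\in\{1,\dots,\ell-1\}$ with probability $x_k$, and flag each leaf family with probability $\eta$, all independently. Call an internal node \emph{active} if all the nodes on the path to it, including itself but excluding the root, are marked. A non-null leaf has $p$-value $0$ if its parent is active. A null leaf has $p$-value $b$ if its parent is active and its family is flagged. All other leaf $p$-values equal $1$.

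The null $p$-values are valid, since $\eta x_1\cdots x_{\ell-1}\le b$. Each leaf $p$-value takes at most two values and is a nonincreasing function of the indicators of the marks and flags. For an increasing set $E$, the events $\{P\in E\}$ and $\{P_j=1\}$ are both decreasing in these independent indicators. They are therefore nonnegatively correlated, by Harris's inequality \cite{Harris}. Thus $\PP(P\in E\mid P_j<1)\le\PP(P\in E\mid P_j=1)$ whenever both sides are defined, and (PD) holds.

Choose $\delta>0$, smaller than every $x_k$, such that $a_\ell(x')\ge b$ whenever $\|x'-x\|_\infty\le\delta$. Let $\Omega_n$ be the event that in every family at each level $k<\ell$, the proportion of marked nodes is within $\delta$ of $x_k$. By Hoeffding's inequality and a union bound, $\PP(\Omega_n)\to1$.

On $\Omega_n$ each of these families contains a marked node. So an internal node has $p$-value $0$ if it is active and $1$ otherwise, and exactly the active internal nodes are rejected. Consequently the weights at level $\ell-1$ sum to $1$, and every selected leaf family is tested with a bound of at least $b$. If it is flagged, all its members are rejected and its false discovery proportion is $1-1/n$. The flags are independent of the marks, so
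\[
\sFDR^\ell\ge\PP(\Omega_n)\,\eta\,(1-1/n).
\]
Let $n\to\infty$, then $b\uparrow a_\ell(x)$, and take the supremum over $x$. \qed

\subsection*{Proofs of Theorem \ref{main} and Corollaries \ref{plain} and \ref{opt}}

We first show that the bounds of \TB\ are at least those of TreeBH. They agree for $\ell=1$ and for $\ell>D$. For $1<\ell\le D$, put $X=x_1\cdots x_{\ell-1}$. By induction $t_{\ell-1}\ge q^{(\ell-1)}X$, so
\[
a_\ell\ge\bigl(\alpha_\ell+(1-\alpha_\ell)q^{(\ell-1)}\bigr)X=q^{(\ell)}X .
\]
The bounds are continuous, nondecreasing and in $(0,1)$, so they form a rule. Property (M) now gives the inclusion of the rejection sets.

For $k\le D$, equation \eqref{plus} gives $\lambda_k=1-\alpha_k=(1-q^{(k)})/(1-q^{(k-1)})$. Hence $\prod_{k\le\ell}\lambda_k=1-q^{(\ell)}$ for $\ell\le D$, and Theorem~\ref{ind} applies. For $\ell>D$ we have $\rho_\ell=q^{(\ell)}$, and Theorem~\ref{pd} applies. This proves Theorem~\ref{main}.

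For Corollary~\ref{plain}, constant bounds give $\lambda_k\ge1-\alpha_k$, with equality in the limit $x\to0$. Nondecreasing constant bounds are consonant, which gives sharpness.

For item 1 of Corollary~\ref{opt}, take a rule that is at least as large as \TB\ and differs from it. Let $\ell$ be the first level at which they differ. This rule is consonant up to level $\ell$, and at a point where its bound is strictly larger it has $\prod_{k\le\ell}\lambda_k<1-q^{(\ell)}$. By Theorem~\ref{ind} it is not valid. Item 2 is immediate from Theorem~\ref{pd}. \qed

\subsection*{Proof of Theorem \ref{block}}

Fix a node $u$ at level $D$, with path $v_0=0,v_1,\dots,v_D=u$. If $P_u$ is replaced by $0$, every node on this path has $p$-value $0$ and is rejected. Let $x_1^+,\dots,x_D^+$ and $w_u^+$ be the resulting proportions and weight. By (B1) and induction along the path, whenever $v_k$ is rejected on the actual data, we have $x_i=x_i^+$ for all $i\le k$. We may therefore define $\theta_u$, whether or not $u$ is rejected, by using $x^+$ in its formula.

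Both $w_u^+$ and $\theta_u$ depend only on the $p$-values outside the subtree of $u$. Condition on those, and apply Theorem~\ref{pd} to that subtree. The expected error of $u$ under TreeBH with targets $\theta_u$ is at most $\theta_u$. Hence
\[
\sFDR^\ell\le\E\sum_uw_u^+\theta_u=\sum_{k=0}^{D-1}\beta_k\,\E\sum_{u:\ \kappa(u)\ge k}w_u^+x_{k+1}^+\cdots x_D^+ .
\]
If $\kappa(u)\ge k$, then $v_k$ is rejected on the actual data by (M). The corresponding term of the inner sum then equals $w_{v_k}/(n_{k+1}\cdots n_D)$. Summing over the nodes $u$ below a given $v_k$ gives at most $w_{v_k}$, and these weights sum to at most $1$. Thus $\sFDR^\ell\le\sum_k\beta_k=q$. \qed

\subsection*{Proof of Lemma \ref{key}}

Fix $0<t\le a$. We construct a variable $K$ with $0\le K\le\I\{S_t\ne\emptyset\}$ and show that
\begin{equation}\label{two}
\E\bigl[\bar U\,\I\{S_t\ne\emptyset\}\bigr]\ge(1-a)\,\E K\qquad\text{and}\qquad\E K\ge G(t).
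\end{equation}
These two inequalities prove the lemma.

\paragraph{Construction of $K$.}
Put $\gamma_j(c)=G_j(c)/F_j(c)\in[0,1]$, with $0/0=0$. Define $K:[0,1]^n\to[0,1]$ by $K(p)=0$ if $r_t(p)=0$, and otherwise by
\begin{equation}\label{K}
K(p)=\frac1{r_t(p)}\sum_{j\in S_t(p)}\Bigl[K(p^{(j)})+\bigl(1-K(p^{(j)})\bigr)\,\gamma_j\bigl(t\,r_t(p)/n\bigr)\Bigr].
\end{equation}
The recursion terminates because $r_t(p^{(j)})<r_t(p)$ for $j\in S_t(p)$, by (B2). We have
\begin{equation}\label{inv}
K(p^{(i)})=K(p)\qquad\text{whenever }i\notin S_t(p).
\end{equation}
To see this, use induction on $r_t(p)$. By (B2), $S_t(p^{(i)})=S_t(p)$, which settles the case $r_t(p)=0$. For $j\in S_t(p)$ we have $i\notin S_t(p^{(j)})$, so the induction hypothesis gives $K(p^{(j)})=K((p^{(i)})^{(j)})$. The sums \eqref{K} for $p$ and $p^{(i)}$ therefore agree term by term.

\paragraph{An identity.}
Write $K=K(P)$, $K_j=K(P^{(j)})$, $A_j=ar_a^j/n$ and $B_j=tr_t^j/n$. None of $K_j,A_j,B_j,r_a^j,r_t^j$ depends on $P_j$, and $0<B_j\le A_j<1$. Put
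\[
Y_j=K_j+(1-K_j)\,\gamma_j(B_j)\,\I\{P_j\le B_j\}.
\]
By (B1) and \eqref{K}, $\sum_{j\in S_t}Y_j=r_tK$. By (B1) and \eqref{inv}, $Y_j=K$ for $j\notin S_t$. Hence
\[
\sum_{j\in S}Y_j=|S|\,K\qquad\text{for every }S\supseteq S_t .
\]
We apply this with $S=S_a$, using (B1), and with $S=\{1,\dots,n\}$. This gives
\[
K=\sum_{j=1}^n\frac{Y_j\,\I\{P_j\le A_j\}}{r_a^j},\qquad aK=\sum_{j=1}^n\frac{Y_jA_j}{r_a^j}.
\]
The first equality also holds when $S_a=\emptyset$, since both sides then vanish. Subtract the second equality from the first, and integrate the $j$th term over $P_j$ with the other $p$-values fixed. Since $B_j\le A_j$ and $\gamma_jF_j=G_j$, we obtain
\begin{equation}\label{id}
(1-a)\,\E K=\sum_{j=1}^n\E\left[\frac{K_j\bigl(F_j(A_j)-A_j\bigr)+(1-K_j)(1-A_j)\,G_j(B_j)}{r_a^j}\right].
\end{equation}
The definition of $K$ does not involve $a$, and \eqref{hyp} has not been used. So \eqref{id} holds for every $a\in[t,1)$.

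\paragraph{The first inequality in \eqref{two}.}
Let $\E_j$ denote conditional expectation given the $p$-values other than $P_j$. By independence, we may apply \eqref{hyp} with $r=r_a^j$ and with $c=A_j$ or $c=B_j$:
\begin{align*}
F_j(A_j)-A_j\le(1-A_j)\,G_j(A_j)&\le\E_j\bigl[U_j(r_a^j)\,\I\{P_j\le A_j\}\bigr],\\
(1-A_j)\,G_j(B_j)&\le\E_j\bigl[U_j(r_a^j)\,\I\{P_j\le B_j\}\bigr].
\end{align*}
Substituting in \eqref{id} gives
\[
(1-a)\,\E K\le\sum_{j=1}^n\E\left[\frac{U_j(r_a^j)}{r_a^j}\Bigl(K_j\I\{P_j\le A_j\}+(1-K_j)\I\{P_j\le B_j\}\Bigr)\right].
\]
The factor in parentheses equals $1$ if $j\in S_t$. It equals $K_j=K\le\I\{S_t\neq\emptyset\}$ if $j\in S_a\setminus S_t$, and it equals $0$ if $j\notin S_a$. In all cases it is at most $\I\{j\in S_a\}\I\{S_t\ne\emptyset\}$. Since $U_j\ge0$, and $r_a^j=r_a$ for $j\in S_a$, the sum is at most $\E[\bar U\,\I\{S_t\ne\emptyset\}]$.

\paragraph{The second inequality in \eqref{two}.}
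Use \eqref{id} with $a=t$, so that $A_j=B_j$. Since $(1-B_j)G_j(B_j)\ge F_j(B_j)-B_j$,
\[
(1-t)\,\E K\ge\sum_{j=1}^n\E\left[\frac{F_j(B_j)-B_j}{r_t^j}\right]
=\E\left[\sum_{j\in S_t}\frac1{r_t}\right]-t=F(t)-t .
\]
As $K\ge0$, this gives $\E K\ge G(t)$. \qed

\subsection*{Proof of Lemma \ref{su}}

For a leaf this is the argument of \cite{BY01,BR}. Let $c_1<\dots<c_m$ be the positive values $c$ of $\Theta$ for which $\PP(P_v\le c)>0$. By validity, the expectation is at most
\[
\sum_{i=1}^m\PP(\Theta=c_i\mid P_v\le c_i)=\sum_{i=1}^m\bigl[\PP(\Theta\le c_i\mid P_v\le c_i)-\PP(\Theta<c_i\mid P_v\le c_i)\bigr].
\]
The set $\{\Theta\le c_i\}$ is increasing. By PRDS, its conditional probability given $P_v\le c$ is nondecreasing in $c$. Hence $\PP(\Theta\le c_i\mid P_v\le c_i)\le\PP(\Theta<c_{i+1}\mid P_v\le c_{i+1})$, and the sum telescopes to at most $1$.

The step from children to parent follows \cite{RBWJ}. Let $v$ be a null node with $n$ children, all of which are null, and suppose that the lemma holds for them. Let $r$ be the number of rejections made by BH with bound $\Theta$ among these children, with $r=0$ if $\Theta=0$. By (B3), $\Theta'=\Theta r/n$ is nonincreasing in the leaf $p$-values, and it takes finitely many values. If $\Theta>0$, then $r\ge1$ exactly when $P_v\le\Theta$, and in that case exactly $r$ children $u$ have $P_u\le\Theta'$. Therefore
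\[
\frac{\I\{P_v\le\Theta\}}{\Theta}=\frac1n\sum_{u\text{ child of }v}\frac{\I\{P_u\le\Theta'\}}{\Theta'},
\]
and taking expectations completes the induction. Validity of $P_v$ is the case of constant $\Theta$. \qed

\end{document}
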